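\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{chunk}[theorem]{}
\newtheorem{ch}{}[subsection]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\Cech}{\check{C}}

\title[Topological complexity of elliptic spaces]{Bounds on the topological complexity of elliptic spaces}
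\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the topological complexity of a rationally elliptic space with the ranks of its homotopy groups. When the rational Hurewicz map is injective in even degrees, we prove that the topological complexity is at least the odd rank plus one third of the even rank, and we find the exact minimum of the rational topological complexity over the odd rank for each even rank. In particular, rational topological complexity can fall short of the total homotopy rank by an arbitrarily large amount. We also show that this never happens for pure spaces, such as homogeneous spaces and biquotients, nor for coformal spaces.
\end{abstract}

\maketitle

\section*{Introduction}

The topological complexity $\TC(X)$ of a space $X$ is the least $m$ for which $X\times X$ can be covered by $m+1$ open sets, on each of which one can choose, continuously, a path between the two coordinates. It was introduced by Farber in connection with motion planning~\cite{Farber}, and it is tied to the Lusternik--Schnirelmann category by the inequalities $\cat(X)\les \TC(X)\les 2\cat(X)$. The rational versions $\cat_0$ and $\TC_0$ can both be read from a Sullivan model. For the category this is a theorem of F\'elix and Halperin~\cite{FH}, and for topological complexity it is due to Jessup, Murillo and Parent~\cite{JMP} and Carrasquel-Vera~\cite{Carrasquel}.

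Throughout, $X$ is a simply connected CW complex that is \emph{elliptic}, meaning that its rational homotopy and rational cohomology are both finite dimensional. We write
\[
p=\dim \pi_{\odd}(X)\otimes\Q\qquad\text{and}\qquad q=\dim \pi_{\even}(X)\otimes\Q\,.
\]
One of the basic facts about these spaces is that $q\les p\les\cat_0(X)$; see \cite{Halperin,FH}. Hence $\TC_0(X)\ges p$, and both $\TC_0(X)$ and the total homotopy rank $p+q$ are at most $2\cat_0(X)$. This paper is about how much the even homotopy groups contribute to topological complexity. The known computations suggest that they contribute their full rank:

\begin{question}\label{q_rank}
Does every elliptic space satisfy $\TC_0(X)\ges \dim \pi_*(X)\otimes\Q$?
\end{question}

Equality holds for products of spheres, and by \cite{JMP} it holds whenever $q=0$. Hamoun, Rami and Vandembroucq obtained equality for several families of coformal spaces~\cite{HRV1}. They also proved that $\TC_0(X)\les 2\cat_0(X)+q-p$ when the minimal model is pure and its differential has constant word length~\cite{HRV2}. A positive answer would refine the bound $p+q\les 2\cat_0(X)$ of F\'elix and Halperin.

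We show that the answer is negative, and that for a large class of spaces exactly one third of the even rank is guaranteed. The lower bound is as follows.

\begin{introthm}\label{thmA}
If $X$ is elliptic and its rational Hurewicz map is injective in even degrees, then
\[
\TC(X)\ges\TC_0(X)\ges p+q-2\lfloor q/3\rfloor\ges p+q/3\,.
\]
\end{introthm}

The proof constructs a representative for the fundamental class of $X\times X$, one generator at a time, in coordinates that diagonalize the involution exchanging the factors. Each even generator raises the order of vanishing along the diagonal, except in certain exceptional steps, and a counting argument shows that at most one step in three can be exceptional. The next result says that all of these exceptional steps can occur.

\begin{introthm}\label{thmB}
For every $q\ges0$ there is an elliptic space $X$ of even homotopy rank $q$, whose rational Hurewicz map is injective in even degrees, such that
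\[
\TC_0(X)=p+q-2\lfloor q/3\rfloor\,.
\]
In particular $\dim\pi_*(X)\otimes\Q-\TC_0(X)$ is unbounded on elliptic spaces.
\end{introthm}

These spaces are built from one minimal algebra with fifteen generators, written out in Construction~\ref{c_example}. The upper bound uses local cohomology, which provides a module equivalent to the model of $X\times X$ in which the order of vanishing along the diagonal is bounded. We then convert this statement about modules into one about spaces by taking a product with three-spheres. The same examples show that $\TC_0$ is not determined by the homotopy Lie algebra, even in a situation where $\cat_0$ is known to be; see Corollary~\ref{cor_lie}.

The failure in Theorem~\ref{thmB} comes from cubic terms in the differential that mix even and odd generators. Two classical conditions rule these out, and each leads to a positive answer to Question~\ref{q_rank}.

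\begin{introthm}\label{thmC}
If $X$ is elliptic and either pure or coformal, then
\[
\TC(X)\ges\TC_0(X)\ges \dim\pi_*(X)\otimes\Q\,.
\]
\end{introthm}

This covers all simply connected homogeneous spaces and biquotients of compact Lie groups.

Two things are left open. For an arbitrary elliptic space we do not know whether $\TC_0(X)\ges p+cq$ holds with a universal constant $c>0$; Theorem~\ref{thmB} shows that $c$ cannot exceed $1/3$. Also, Theorem~\ref{thmB} computes the topological complexity of a rational space, and we make no claim that a finite complex attains the same value.

Section~\ref{s_background} collects background on Sullivan models, topological complexity and \v{C}ech complexes. Theorems~\ref{thmA} and~\ref{thmC} are proved in Section~\ref{s_lower}. In Section~\ref{s_upper} we develop the method for upper bounds, and in Section~\ref{s_example} we apply it to prove Theorem~\ref{thmB}.

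\section{Notation and background}\label{s_background}

\subsection{Fixed notation}\label{ss_notation}
All vector spaces are over $\Q$, and \emph{cdga} stands for commutative differential graded algebra. Our reference for rational homotopy theory is \cite{FHT}. The minimal model of $X$ is denoted
\[
A=(\Lambda V,d)\,.
\]
Thus $V$ lives in degrees at least two, $dV\subseteq\Lambda^{\ges2}V$, and $\HH(A)$ is finite dimensional. We fix homogeneous bases $x_1,\dots,x_q$ of $V^{\even}$ and $y_1,\dots,y_p$ of $V^{\odd}$.

We set $B\coloneqq A\otimes A$ and write $J$ for the kernel of the multiplication $B\to A$. For $v\in V$ put
\[
v^+\coloneqq\tfrac12(v\otimes1+1\otimes v)\qquad\text{and}\qquad v^-\coloneqq\tfrac12(v\otimes1-1\otimes v)\,.
\]
Then $B=\Lambda(V^+\oplus V^-)$, and $J$ is generated by $V^-$. The \textbf{weight} of a monomial is its number of factors from $V^-$, counted with multiplicity. So $J^m$ is spanned by the monomials of weight at least $m$.

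\begin{ch}\label{c_parity}
Write $dv$ as a polynomial in the generators, and replace each generator $u$ by $u^++u^-$. Since $u\otimes1=u^++u^-$ and $1\otimes u=u^+-u^-$, the monomials of even weight in the result add up to $dv^+$, and those of odd weight add up to $dv^-$. In particular, each component of the differential of $B$ raises weight by a nonnegative even integer.
\end{ch}

\subsection{Elliptic algebras}

\begin{ch}\label{c_elliptic}
By a theorem of Halperin \cite{Halperin}, see also \cite[Section~32]{FHT}, a minimal algebra $(\Lambda V,d)$ with $V=V^{\ges2}$ finite dimensional has finite dimensional cohomology if and only if
\[
\Lambda V/(V^{\odd},\,dV^{\odd})
\]
is finite dimensional.
\end{ch}

\begin{ch}\label{c_classes}
The space $X$ is \textbf{pure} if the generators can be chosen so that $dV^{\even}=0$ and $dV^{\odd}\subseteq\Lambda V^{\even}$. It is \textbf{coformal} if they can be chosen so that $dV\subseteq\Lambda^2V$. In the latter case $A$ is the cochain algebra of the homotopy Lie algebra $\pi_*(\Omega X)\otimes\Q$.

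The rational Hurewicz map is dual to the map $\HH^{>0}(A)\to V$ taking a cocycle to its linear part. If it is injective in even degrees, then each $x_i$ is the linear part of a cocycle. Taking these cocycles as new generators, we may then assume that $dV^{\even}=0$. Conversely, $dV^{\even}=0$ implies injectivity in even degrees.
\end{ch}

\subsection{Topological complexity}
By definition $\TC_0(X)$ is the topological complexity of the rationalization of $X$. It satisfies $\TC_0(X)\les\TC(X)$; see \cite{JMP}.

\begin{ch}\label{c_tc}
One has $\TC_0(X)\les m$ if and only if the projection $B\to B/J^{m+1}$ has a homotopy retraction, that is, if and only if its relative Sullivan model $B\to B\otimes\Lambda Z$ has a left inverse as a map of cdgas. Sufficiency was proved in \cite{JMP}, and necessity in \cite{Carrasquel}. We use only the following two consequences.
\begin{enumerate}
\item\label{tc_lower} If $J^m$ contains a cocycle that is not a coboundary in $B$, then $\TC_0(X)\ges m$.
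\item\label{tc_upper} If some quasi-isomorphism of cdgas $B\to D$ vanishes on $J^{m+1}$, then $\TC_0(X)\les m$.
\end{enumerate}
The first holds because a map with a homotopy retraction is injective on cohomology. For the second, lift the composite $B\otimes\Lambda Z\to B/J^{m+1}\to D$ through $B\to D$, relative to $B$; see \cite[Section~14]{FHT}.
\end{ch}

\subsection{\v{C}ech complexes}\label{ss_cech}
Let $S=\Q[t_1,\dots,t_q]$, where $q\ges1$, be a polynomial ring on variables of positive even degree, with zero differential. We write $E$ for its top local cohomology module. This has a basis consisting of the Laurent monomials in which every $t_i$ has a negative exponent.

\begin{ch}\label{c_cech}
Let $M$ be a dg $S$-module that is free as a graded $S$-module, and set
\[
\Cech^j(M)\coloneqq\bigoplus_{i_0<\dots<i_j}M_{t_{i_0}\cdots t_{i_j}}\,.
\]
With the usual \v{C}ech differential $\delta$, there is an exact sequence of dg modules
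\[
0\to M\to\Cech^0(M)\to\dots\to\Cech^{q-1}(M)\to M\otimes_SE\to0\,;
\]
see \cite[Section~3.5]{BH}. Let $\Cech(M)$ be the total complex of the $\Cech^j(M)$, with differential $\delta+(-1)^jd$ on $\Cech^j(M)$. Exactness says that $\Cech(M)/M$ is quasi-isomorphic to a shift of $M\otimes_SE$. We obtain a long exact sequence, natural in $M$,
\[
\cdots\to\HH(\Cech(M))\to\HH(M\otimes_SE)\xrightarrow{\ \gamma\ }\HH(M)\to\HH(\Cech(M))\to\cdots\,.
\]
\end{ch}

\section{Lower bounds on topological complexity}\label{s_lower}

In view of \ref{c_tc}\eqref{tc_lower}, we look for a nontrivial cocycle of large weight. If $C$ is a cdga with finite dimensional cohomology, a \textbf{top cocycle} of $C$ is a cocycle representing a nonzero class of the largest possible degree.

The following inductive description of top cocycles is standard. It goes back to Halperin \cite{Halperin}, and for pure algebras it leads to Murillo's formula for the fundamental class \cite{Murillo}.

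\begin{lemma}\label{l_transfer}
Let $C=(\Lambda(t)\otimes\Lambda U,d)$ be a cdga generated by finitely many elements of degree at least two, with $dt=0$. Identify $C'\coloneqq C/(t)$ with $\Lambda U$ as a graded algebra.
\begin{enumerate}
\item\label{tr_even} Suppose that $|t|$ is even and $\HH(C)$ is finite dimensional. Then so is $\HH(C')$, and if $\omega$ is a top cocycle of $C'$ then $(d\omega)/t$ is a top cocycle of $C$.
\item\label{tr_odd} Suppose that $|t|$ is odd and $\HH(C')$ is finite dimensional. Then so is $\HH(C)$, and if $\omega$ is a top cocycle of $C'$ then $t\omega$ is a top cocycle of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{tr_even}, let $N$ be the top degree of $\HH(C)$ and consider the exact sequence $0\to C\xrightarrow{t}C\to C'\to0$. Its connecting map
\[
\HH^i(C')\to\HH^{i+1-|t|}(C)\,,\qquad[\omega]\mapsto[(d\omega)/t]\,,
\]
is bijective for $i>N$. Since $N+|t|-1>N$, the top degree of $\HH(C')$ is $N+|t|-1$, and the claim follows.

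For \eqref{tr_odd}, let $N$ be the top degree of $\HH(C')$ and use $0\to C'\xrightarrow{t}C\to C'\to0$. Multiplication by $t$ is a bijection $\HH^{i-|t|}(C')\to\HH^i(C)$ for $i\ges N+2$. This range includes every $i\ges N+|t|$, as $|t|\ges3$.
\end{proof}

\begin{theorem}\label{t_lower}
If $dV^{\even}=0$, then $B$ has a top cocycle that lies in
\[
J^{\,p+q-2\lfloor q/3\rfloor}\,.
\]
If moreover $dV^{\odd}\subseteq\Lambda V^{\even}$, then it has one that lies in $J^{\,p+q}$.
\end{theorem}

\begin{proof}
All of the $x_i^{\pm}$ are cocycles. List them in the order
\[
(t_1,\dots,t_{2q})=(x_1^-,\dots,x_q^-,\,x_1^+,\dots,x_q^+)\,,
\]
and set $B_i\coloneqq B/(t_{i+1},\dots,t_{2q})$. By Lemma~\ref{l_transfer}\eqref{tr_even} and descending induction, each $B_i$ has finite dimensional cohomology.

The algebra $B_0$ is exterior on the $y_j^{\pm}$. The product $\omega_0$ of these $2p$ generators spans its top degree. Since the generators have degree at least three, $B_0$ is zero one degree lower, and so $\omega_0$ is a top cocycle. By Lemma~\ref{l_transfer}\eqref{tr_even}, the formula
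\[
\omega_i\coloneqq(d\omega_{i-1})/t_i\,,
\]
with the differential computed in $B_i$, defines a top cocycle of $B_i$ for each $i$.

By the Leibniz rule, every monomial of $\omega_i$ is obtained from a monomial of $\omega_{i-1}$ in the following way: one factor $y_j^{\pm}$ is replaced by $\mu/t_i$, where $\mu$ is a monomial of $dy_j^{\pm}\in B_i$ divisible by $t_i$. Thus each monomial of $\omega_{2q}$ is reached from $\omega_0$ by $2q$ such steps, passing through nonzero monomials. We follow the weight along these steps, together with the number $\nu$ of factors of the form $y_j^+$. Both start at $p$.

Suppose that $i\les q$. Then $t_i$ has weight one, and none of the $x_l^+$ occur in $\mu$. By \ref{c_parity} there are three possibilities.
\begin{enumerate}
\item[(a)] The replaced factor is $y_j^+$. Then $\mu$ has even weight, which is at least two since $t_i$ divides $\mu$. The weight goes up by at least one, and $\nu$ drops by at most one.
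\item[(b)] The replaced factor is $y_j^-$, and $\mu$ has weight at least three. The weight goes up by at least one, and $\nu$ does not drop.
\item[(c)] The replaced factor is $y_j^-$, and $\mu$ has weight one. The weight goes down by one. Here $\mu/t_i$ is a product of generators $y_l^+$. Their number is even because $\mu$ has even degree, and it is nonzero because $d$ is decomposable. So $\nu$ goes up by at least two.
\end{enumerate}
Let $c$ be the number of steps of type (c). A nonzero monomial has $\nu\les p$, so after the first $q$ steps we have
\[
p+2c-(q-c)\les\nu\les p\,.
\]
Hence $c\les\lfloor q/3\rfloor$. At this point the weight is at least $p+(q-c)-c=p+q-2c$.

If $i>q$, then $t_i$ has weight zero, and by \ref{c_parity} the weight of $\mu$ is at least that of the factor it replaces. So the last $q$ steps do not lower the weight, and the first assertion is proved.

When $dV^{\odd}\subseteq\Lambda V^{\even}$ no monomial $\mu$ has an odd factor, and therefore $c=0$.
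\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Combine Theorem~\ref{t_lower} with \ref{c_classes} and \ref{c_tc}\eqref{tc_lower}.
\end{proof}

In a coformal model the even generators need not be cocycles. The next lemma shows that they become cocycles after factoring out some odd generators.

\begin{lemma}\label{l_coformal}
If $dV\subseteq\Lambda^2V$, then there is a graded subspace $V_0\subseteq V^{\odd}$ with $dV_0\subseteq\Lambda V_0$ such that $A/(V_0)$ is pure and elliptic.
\end{lemma}

\begin{proof}
Let $L$ be the homotopy Lie algebra. Its odd part is dual to $V^{\even}$, and its even part is dual to $V^{\odd}$. Modulo the ideal $(V^{\odd})$, the elements $dy_j$ are, up to nonzero scalars, the components of the quadratic map $w\mapsto[w,w]$ on $L_{\odd}$. By \ref{c_elliptic} they do not all vanish on a line. So $[w,w]\neq0$ for every nonzero homogeneous $w\in L_{\odd}$.

Set $G_1=L_{\odd}$ and $G_{j+1}=[G_1,G_j]$. The Jacobi identity gives $[G_i,G_j]\subseteq G_{i+j}$, and $G_j=0$ for large $j$ for degree reasons. Suppose that $G_3\neq0$, and let $j\ges3$ be the largest odd integer with $G_j\neq0$. Then $G_{j+2}=0$ and $2j\ges j+2$, so $[G_j,G_j]\subseteq G_{2j}=0$. As $G_j$ is a nonzero graded subspace of $L_{\odd}$, this contradicts the previous paragraph. Thus $G_3=0$.

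Now $I=G_1\oplus G_2$ is an ideal of $L$, and its even part $G_2$ is central in $I$. Let $V_0\subseteq V^{\odd}$ be the annihilator of $I$. Since $I$ is an ideal, $dV_0\subseteq\Lambda^2V_0$. The quotient $A/(V_0)$ is the cochain algebra of $I$, which is pure because $G_2$ is central. Factoring out $V_0$ does not change the algebra displayed in \ref{c_elliptic}, so $A/(V_0)$ is elliptic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By \ref{c_tc}\eqref{tc_lower} it suffices to find a top cocycle of $B$ in $J^{\,p+q}$. When $X$ is pure this is provided by Theorem~\ref{t_lower}.

Suppose that $X$ is coformal. Take $V_0$ as in Lemma~\ref{l_coformal}, with a basis $v_1,\dots,v_s$ in order of increasing degree. Theorem~\ref{t_lower}, applied to $A/(V_0)$, gives a top cocycle $\omega$ of $B/(V_0^+,V_0^-)$ all of whose monomials have weight at least $(p-s)+q$. The elements $v_j^{\pm}$ are cocycles modulo $v_1^{\pm},\dots,v_{j-1}^{\pm}$. We may therefore apply Lemma~\ref{l_transfer}\eqref{tr_odd} to $v_s^-,v_s^+,\dots,v_1^-,v_1^+$ in turn. It follows that
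\[
v_1^+v_1^-\cdots v_s^+v_s^-\,\omega
\]
is a top cocycle of $B$, and it lies in $J^{\,p+q}$.
\end{proof}

\section{Upper bounds on topological complexity}\label{s_upper}

Let us say that $X$ is \textbf{$m$-bounded} if there is a quasi-isomorphism of dg $B$-modules $B\to P$ that vanishes on $J^{m+1}$. This is the hypothesis of \ref{c_tc}\eqref{tc_upper} with modules in place of algebras, and it bounds the module topological complexity studied in \cite{FGKV,JMP}. In this section we give a criterion for $m$-boundedness, and then explain how to deduce a bound on $\TC_0$.

Assume for the next result that $q\ges1$ and $dV^{\even}=0$. Then $B$ is a dg module over $S=\Q[x_1^-,\dots,x_q^-]$, and it is free as a graded $S$-module, so \ref{ss_cech} applies. We extend weights to the monomials of $B\otimes_SE$ by counting negative exponents negatively.

\begin{proposition}\label{p_criterion}
Let $\sigma\in B\otimes_SE$ be a homogeneous cocycle with $\gamma[\sigma]=1$. If every monomial of $\sigma$ has weight at least $-w$, then $X$ is $(p-q+w)$-bounded.
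\end{proposition}

\begin{proof}
Since $\HH(B)$ is finite dimensional, inverting any $x_i^-$ makes $B$ acyclic. Hence $\Cech(B)$ is acyclic, and $\gamma$ is bijective by \ref{c_cech}. The sequence defining $\gamma$ consists of dg $B$-modules, so $\gamma$ is $\HH(B)$-linear up to sign. Therefore
\[
B\longrightarrow B\otimes_SE\,,\qquad b\mapsto b\sigma\,,
\]
is a quasi-isomorphism, once the target is regraded to put $\sigma$ in degree zero.

In a monomial of $B\otimes_SE$, each $y_j^-$ occurs at most once and each $x_i^-$ has exponent at most $-1$. Its weight is therefore at most $p-q$. On the other hand, the monomials in $J^{\,p-q+w+1}\sigma$ have weight at least $p-q+1$. So $J^{\,p-q+w+1}\sigma=0$.
\end{proof}

\begin{chunk}\label{c_products}
If $X_1$ is $m_1$-bounded and $X_2$ is $m_2$-bounded, then $X_1\times X_2$ is $(m_1+m_2)$-bounded. Indeed, the ideal $J$ for the product is generated by the ideals $J_1$ and $J_2$ of the factors. So $J^{m_1+m_2+1}$ lies in the ideal generated by $J_1^{m_1+1}$ and $J_2^{m_2+1}$, and the tensor product of the two given quasi-isomorphisms vanishes on it.

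The sphere $S^2$ is $2$-bounded. There is a quasi-isomorphism of cdgas from its algebra $B$ to $\HH(S^2\times S^2)$, where every product of three elements of positive degree is zero.
\end{chunk}

The idea that products with spheres close the gap between an invariant of Lusternik--Schnirelmann type and its stable approximation comes from work on the Ganea conjecture; see \cite{Vandembroucq}. We give a direct algebraic argument for the version that we need.

\begin{theorem}\label{t_stabilize}
If $X$ is $m$-bounded, then for some $t$ one has
\[
\TC_0\big(X\times(S^3)^t\big)\les m+t\,.
\]
\end{theorem}

\begin{proof}
Let $\varphi\colon B\to P$ be a quasi-isomorphism of dg $B$-modules that vanishes on $J^{m+1}$, and choose $N$ larger than the top degree of $\HH(B)$.

We first truncate. For a dg $B$-module $M$, let $M\langle i\rangle$ be the sum of $M^{>i}$ and a complement to the cocycles in $M^i$. This is a dg submodule, because $B$ is nonnegatively graded with $B^0=\Q$, and its cohomology is $\HH^{>i}(M)$. Replacing $P$ by $P\langle-1\rangle/P\langle N\rangle$, we may assume that $P$ lives in degrees $-1$ through $N$. Then $P$ is annihilated by $B^{\ges N+2}$, so it is a dg module over
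\[
\overline B\coloneqq B/B\langle N+2\rangle\,.
\]
The projection $B\to\overline B$ is a quasi-isomorphism of cdgas, and $\varphi$ induces a quasi-isomorphism $\overline\varphi\colon\overline B\to P$. Set $s=N+3$ and $t=2s$. The image of $J^s$ in $\overline B$ is zero for degree reasons.

Let $\Lambda(w_1,\dots,w_t)$ be the model of $(S^3)^t$, and set $W\coloneqq\Lambda(w_1^-,\dots,w_t^-)$, with zero differential. Write $W_j$ for its component of word length $j$. The ideal $W_{>s}$ squares to zero, since $t=2s$. Because of this, the elements
\[
\big(u,\,-(1\otimes\overline\varphi)(u)\big)\qquad\text{for }u\in W_{>s}\otimes\overline B
\]
form a dg ideal in the trivial extension $(W\otimes\overline B)\ltimes(W_{>s}\otimes P)$. Let $D$ be the quotient cdga. As a complex,
\[
D=(W_{\les s}\otimes\overline B)\oplus(W_{>s}\otimes P)\,.
\]
The map of cdgas $\psi\colon W\otimes B\to D$ is induced by $B\to\overline B$ on the first summand and by $\varphi$ on the second. So it is a quasi-isomorphism.

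We claim that $\psi$ vanishes on $W_j\otimes J^{m+t+1-j}$ for $0\les j\les t$. If $j\les s$, then the exponent exceeds $s$, and this power of $J$ is zero in $\overline B$. If $j>s$, then the exponent is at least $m+1$, and this power of $J$ is killed by $\varphi$.

For the space $X\times(S^3)^t$, the role of $B$ is played by $\Lambda(w_1^+,\dots,w_t^+)\otimes W\otimes B$, and the $(m+t+1)$st power of its diagonal ideal is
\[
\Lambda(w_1^+,\dots,w_t^+)\otimes\bigoplus_{j=0}^tW_j\otimes J^{m+t+1-j}\,.
\]
The result follows by applying \ref{c_tc}\eqref{tc_upper} to $1\otimes\psi$.
\end{proof}

\section{Elliptic spaces of small topological complexity}\label{s_example}

The proof of Theorem~\ref{t_lower} indicates where to look for an extremal example. A step of type (c) needs a term of the form $xyy'$ in the differential, and it can only happen when $q\ges3$. We therefore start from the Koszul complex on all quadratic monomials in three variables, and kill cycles that are linear in the variables and quadratic in the exterior generators. The homology of this Koszul complex is classical, see \cite{JW}, but we need only the explicit cycles below.

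\begin{construction}\label{c_example}
In this section $(i,j,l)$ runs over the three cyclic permutations of $(1,2,3)$. Let $V$ have the following basis:
\[
\begin{array}{l|c|c|c}
\text{generators}&\text{degree}&\text{internal degree}&\text{homological degree}\\\hline
x_1,x_2,x_3&2&1&0\\
\xi_{11},\xi_{22},\xi_{33},\xi_{12},\xi_{23},\xi_{31}&3&2&1\\
e_1,e_2,e_3,f_1,f_2,f_3&7&5&3
\end{array}
\]
We use the convention $\xi_{ab}=\xi_{ba}$. Define $dx_a=0$ and $d\xi_{ab}=x_ax_b$, and
\begin{align*}
de_i&=x_i\,\xi_{ij}\xi_{il}+x_j\,\xi_{il}\xi_{ii}+x_l\,\xi_{ii}\xi_{ij}\,,\\
df_l&=x_i(\xi_{jj}\xi_{il}+\xi_{ij}\xi_{jl})+x_j(\xi_{il}\xi_{ij}+\xi_{jl}\xi_{ii})+x_l\,\xi_{ii}\xi_{jj}\,.
\end{align*}

These formulas are easier to read after inverting $x_1x_2x_3$. Set
\[
a_i\coloneqq\frac{\xi_{ii}}{x_i^2}\qquad\text{and}\qquad b_{ij}\coloneqq\frac{\xi_{ij}}{x_ix_j}\,.
\]
These six elements are odd and have differential $1$. Hence $d(uv)=v-u$ for any two of them, and every ``polygon''
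\[
[u_1,\dots,u_r]\coloneqq u_1u_2+\dots+u_{r-1}u_r+u_ru_1
\]
is a cycle. Expanding, one finds
\begin{equation}\label{e_polygons}
\begin{aligned}
de_i&=x_i^3x_jx_l\,[a_i,b_{ij},b_{li}]\,,\\
df_l&=x_i^2x_j^2x_l\,[a_i,a_j,b_{li},b_{ij},b_{jl}]\,.
\end{aligned}
\end{equation}
So $d^2=0$, and $A=(\Lambda V,d)$ is a minimal algebra. It is elliptic by \ref{c_elliptic}. Let $Y$ be its realization, a simply connected space with $p=12$ and $q=3$.
\end{construction}

For the rest of the section $A$ and $B$ refer to $Y$. The differential preserves internal degree and lowers homological degree by one. We write $\HH_r$ for homology in homological degree $r$. An element of $\Cech^j(M)$ coming from homological degree $r$ of $M$ is placed in homological degree $r-j$.

\begin{chunk}\label{c_F}
The \textbf{coweight} of a monomial of $B$ is its internal degree minus its weight:
\[
\begin{array}{c|cccccc}
&x^-&x^+&\xi^-&\xi^+&e^-,f^-&e^+,f^+\\\hline
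\text{coweight}&0&1&1&2&4&5
\end{array}
\]
By \ref{c_parity}, each component of $d$ lowers coweight by a nonnegative even integer. So the monomials of coweight $0$, $2$ or $4$ span a subcomplex
\[
F\subseteq B\,.
\]
It contains $1$, and it is free over $S=\Q[x_1^-,x_2^-,x_3^-]$.

Let $\iota$ be the automorphism of $A$ that acts by $(-1)^r$ in internal degree $r$. The map of cdgas $\pi\colon B\to A$ given by $a\otimes a'\mapsto a\,\iota(a')$ sends
\[
x^-\mapsto x\,,\qquad\xi^+\mapsto\xi\,,\qquad e^-\mapsto e\,,\qquad f^-\mapsto f\,,
\]
and it sends the remaining generators to zero. We regard $A$ as an $S$-module through $\pi$. The image $F'\coloneqq\pi(F)$ is then the free $S$-module with basis consisting of $1$, the $\xi$'s, the products of two distinct $\xi$'s, and the $e_i$ and $f_i$. Let $K$ be the kernel of $F\to F'$.
\end{chunk}

We will show that $1$ is a boundary in $\Cech(F)$. The first lemma does this in $F'$, and the second shows that nothing is lost in passing to $F'$.

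\begin{lemma}\label{l_explicit}
The class of $1$ is zero in $\HH_0(\Cech(F'))$.
\end{lemma}

\begin{proof}
The element $a_i$ lies in $F'_{x_i}$ and satisfies $da_i=1$. Set
\[
c_{ij}\coloneqq\tfrac13\big(a_ia_j+2a_ib_{ij}+2b_{ij}a_j\big)\in F'_{x_ix_j}\,,
\]
and $c_{ji}\coloneqq-c_{ij}$. Then $dc_{ij}=a_j-a_i$.

Below, all sums are over the three cyclic permutations $(i,j,l)$. Since odd elements anticommute,
\[
\sum a_jb_{li}+\sum b_{jl}a_i=0\qquad\text{and}\qquad\sum b_{ij}b_{li}=-\sum b_{li}b_{ij}=-\sum b_{ij}b_{jl}\,.
\]
It follows that
\begin{align*}
\sum[a_i,a_j,b_{li},b_{ij},b_{jl}]&=\sum a_ia_j+2\sum b_{ij}b_{jl}\,,\\
\sum[a_i,b_{ij},b_{li}]&=\sum(a_ib_{ij}+b_{ij}a_j)-\sum b_{ij}b_{jl}\,.
\end{align*}
The first line plus twice the second is $3(c_{12}+c_{23}+c_{31})$. By \eqref{e_polygons}, the element
\[
g\coloneqq\frac13\sum\left(\frac{f_l}{x_i^2x_j^2x_l}+\frac{2e_i}{x_i^3x_jx_l}\right)\in F'_{x_1x_2x_3}
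\]
therefore satisfies $dg=c_{12}+c_{23}+c_{31}$.

In terms of the cochains $a=(a_i)\in\Cech^0(F')$ and $c=(c_{ij})\in\Cech^1(F')$, we have shown that $da=1$, $dc=\delta a$ and $dg=\delta c$. So the total differential of $a+c-g$ is
\[
(\delta a+da)+(\delta c-dc)-dg=1\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{l_kernel}
One has $\HH_0(\Cech(K))=0$.
\end{lemma}

\begin{proof}
The complex $\Cech(K)$ has three columns, and $\Cech^j(K)$ contributes to $\HH_0$ through its own homology in degree $j$. It is therefore enough to show that $\HH_r(K)$ vanishes for $r\les2$ after any one of the $x_a^-$ is inverted. The argument is the same for each $a$, and we take $a=1$.

Let $N$ be the dg $S$-subalgebra of $B$ generated by the $x^+$ and the $\xi^-$. Its differential is given by
\[
d\xi_{ab}^-=x_a^-x_b^++x_b^-x_a^+\,,
\]
so it preserves coweight. Let $N_{(r)}$ be the summand of coweight $r$, and let $\Xi$ be the free $S$-module on the $\xi_{ab}^+$. The complex $K$ is spanned by the monomials of $F$ having a factor $x^+$ or $\xi^-$. From the table in \ref{c_F},
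\[
K=N_{(4)}\oplus N_{(2)}\oplus(\Xi\otimes_SN_{(2)})
\]
as an $S$-module. Here $N_{(4)}$ is a subcomplex. Since $d\xi_{ab}^+=x_a^+x_b^++x_a^-x_b^-$, the quotient is
\[
K/N_{(4)}\cong T\otimes_SN_{(2)}\,,
\]
where $T$ is the complex $\Xi\to S$, in homological degrees $1$ and $0$, with $\xi_{ab}^+\mapsto x_a^-x_b^-$.

Now invert $x_1^-$. The three elements
\[
d\xi_{11}^-=2x_1^-x_1^+\,,\qquad d\xi_{12}^-=x_1^-x_2^++x_2^-x_1^+\,,\qquad d\xi_{13}^-=x_1^-x_3^++x_3^-x_1^+
\]
become a basis for the free module on $x_1^+,x_2^+,x_3^+$. Subtracting linear combinations of $\xi_{11}^-,\xi_{12}^-,\xi_{13}^-$ turns the other three $\xi^-$ into cycles. Thus $N$ becomes the tensor product of a Koszul complex on a set of polynomial variables and an exterior algebra on three cycles, each of coweight one and homological degree one. So the homology of $N_{(r)}$ is now concentrated in homological degree $r$.

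At the same time $\Xi\to S$ becomes surjective, so $T$ becomes homotopy equivalent to a free module in degree one. Hence $K/N_{(4)}$ has homology only in degree three, while $N_{(4)}$ has none below degree four. This gives the required vanishing.
\end{proof}

\begin{theorem}\label{t_example}
The space $Y$, whose total homotopy rank is $15$, is $13$-bounded.
\end{theorem}

\begin{proof}
The sequence
\[
\HH_0(\Cech(K))\to\HH_0(\Cech(F))\to\HH_0(\Cech(F'))
\]
is exact. By Lemmas~\ref{l_explicit} and~\ref{l_kernel}, the class of $1$ is zero in the middle term. So by \ref{c_cech} there is a homogeneous cocycle $\sigma\in F\otimes_SE$ with $\gamma[\sigma]=1$. The maps in \ref{c_cech} preserve internal degree, so we may take $\sigma$ to have internal degree zero.

Every monomial of $F\otimes_SE$ has coweight at most $4$, because the $x_a^-$ have coweight zero. Hence every monomial of $\sigma$ has weight at least $-4$. By naturality of $\gamma$, Proposition~\ref{p_criterion} applies to the image of $\sigma$ in $B\otimes_SE$. It shows that $Y$ is $(12-3+4)$-bounded.
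\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Write $q=3a+b$ with $0\les b\les2$. By Theorem~\ref{t_example} and \ref{c_products}, the space $Y^a\times(S^2)^b$ is $(13a+2b)$-bounded. Theorem~\ref{t_stabilize} yields an integer $t$ such that
\[
X\coloneqq Y^a\times(S^2)^b\times(S^3)^t\qquad\text{satisfies}\qquad\TC_0(X)\les13a+2b+t\,.
\]
This space is elliptic, its even generators are cocycles, and its homotopy ranks are $q$ and $p=12a+b+t$. Thus
\[
13a+2b+t=p+q-2a=p+q-2\lfloor q/3\rfloor\,,
\]
and the reverse inequality is Theorem~\ref{thmA}.
\end{proof}

Lechuga and Murillo proved that $\cat_0(X)=p$ whenever the quadratic part of the differential of $A$ already defines an elliptic algebra \cite{LM}. For such spaces, then, the rational category depends only on the homotopy Lie algebra. We end by noting that topological complexity behaves differently.

\begin{corollary}\label{cor_lie}
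There are elliptic spaces $X$ and $X'$, with $X'$ coformal, that have isomorphic rational homotopy Lie algebras and satisfy $\TC_0(X)<\TC_0(X')$.
\end{corollary}

\begin{proof}
Take $X=Y\times(S^3)^t$ as in the proof of Theorem~\ref{thmB}, so that $\TC_0(X)=p+1$. Let $X'$ be the space whose model is obtained from that of $X$ by setting $de_i=df_i=0$. This leaves the quadratic part of the differential unchanged, and the resulting algebra is elliptic by \ref{c_elliptic}. By Theorem~\ref{thmC} we have $\TC_0(X')\ges p+3$.
\end{proof}

\end{document}
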